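\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\rho}{\varrho}

\begin{document}

\title[Finite time singularities for doubly nonlinear systems]{Finite time singularities for Trudinger's system and other doubly nonlinear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
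We show that bounded weak solutions to the doubly nonlinear parabolic system
\[
\partial_t\big(|u|^{q-1}u\big)-\Div\big(|Du|^{p-2}Du\big)=0
\]
can become discontinuous at an interior point. In all sufficiently large dimensions $n$, this happens for Trudinger's system $q=p-1$ with any $p\neq2$, and more generally for $p-1\le q<\frac p2$ and for $\frac p2<q\le p-1$. Bounded scalar solutions are H\"older continuous for all of these exponents. The gradient of our solutions does not belong to $L^{n+p}_{\loc}$, so that higher integrability stops at a finite exponent even for the model system without right-hand side. If measurable coefficients are allowed, discontinuities occur already in the plane, for all $p>2$ and $q>1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p>1$, $q>0$ and $n\ge2$. This paper is about the regularity of vector-valued solutions $u\colon\Omega\times I\to\R^N$ to
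\begin{equation}\label{eq:system}
\partial_t\big(|u|^{q-1}u\big)-\Div\big(|Du|^{p-2}Du\big)=0\quad\text{in }\Omega\times I,
\end{equation}
where $\Omega\subset\R^n$ is open and $I$ is an open interval. The choice $q=1$ gives the parabolic $p$-Laplace system. The choice $q=p-1$, for which multiples of solutions are again solutions, gives Trudinger's system. We also consider the variant
\begin{equation}\label{eq:system-A}
\partial_t\big(|u|^{q-1}u\big)-\Div\big(|Du|^{p-2}Du\,A(x,t)\big)=0\quad\text{in }\Omega\times I,
\end{equation}
in which $A$ is a measurable field of symmetric $n\times n$ matrices with eigenvalues in a compact subset of $(0,\infty)$. The same matrix acts on every component of $u$, so the diagonal structure of the diffusion is preserved. We work with the usual notion of solution, as in \cite{MSS}.

\begin{definition}\label{def:weak}
A \emph{weak solution} to \eqref{eq:system-A} is a map
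\[
u\in C\big(I;L^{q+1}_{\loc}(\Omega,\R^N)\big)\cap L^p_{\loc}\big(I;W^{1,p}_{\loc}(\Omega,\R^N)\big)
\]
such that
\[
\iint_{\Omega\times I}|u|^{q-1}u\cdot\partial_t\varphi-|Du|^{p-2}Du\,A\cdot D\varphi\dd x\dd t=0
\]
for all $\varphi\in C_0^\infty(\Omega\times I,\R^N)$. For \eqref{eq:system} we take $A=\mathrm{Id}$.
\end{definition}

Bounded weak solutions to \eqref{eq:system} are H\"older continuous if $q=1$ and $N$ is arbitrary, and also if $N=1$ and $q$ lies anywhere between $1$ and $p-1$. It is natural to expect that the two facts are special cases of one theorem. Our main result shows that they are not.

\begin{theorem}\label{thm:main}
Assume that
\begin{equation}\label{eq:range}
1<p<2\ \text{ and }\ p-1\le q<\tfrac p2,\qquad\text{or}\qquad p>2\ \text{ and }\ \tfrac p2<q\le p-1.
\end{equation}
Then there is $n_o=n_o(p,q)$ such that for every $n\ge n_o$ there exist $N\in\N$ and a bounded weak solution $u\colon B_1\times(-1,1)\to\R^N$ to \eqref{eq:system} with the following properties, in which $Q_\rho^-:=B_\rho\times(-\rho^p,0)$ and $\rho\in(0,1]$.
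\begin{enumerate}[\upshape(i)]
\item The map $u$ is of class $C^1$ in $Q_1^-$, and $\inf_{Q_1^-}|u|>0$.
\item The oscillation of $u$ on $Q_\rho^-$ is positive and independent of $\rho$. In particular, $u$ is discontinuous at the origin.
\item We have $|Du|\in L^s(Q_\rho^-)$ if and only if $s<n+p$.
\end{enumerate}
\end{theorem}

The range \eqref{eq:range} is shown in Figure~\ref{fig}. It contains Trudinger's system for every $p\ne2$, so the heat equation is the only member of this family whose bounded solutions are continuous in all dimensions. One can take for $N-1$ the dimension of the space of spherical harmonics of degree $k$ on $S^{n-1}$, where $k$ is the least integer larger than $\frac{p(q-1)}{2q-p}$. For Trudinger's system with $p<2$ this gives $N=\frac12n(n+1)$. By (i), the singularity is not caused by the degeneracy of $|u|^{q-1}u$ at $u=0$.

With measurable coefficients, neither large dimensions nor the bounds on $q$ in terms of $p$ are needed when $p>2$.

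\begin{theorem}\label{thm:plane}
Let $n=2$, $N=3$, $p>2$ and $q>1$. Then there exist coefficients $A$ as above and a bounded weak solution $u$ to \eqref{eq:system-A} in $B_1\times(-1,1)$ that is locally Lipschitz continuous in $Q_1^-$ and has properties \textup{(ii)} and \textup{(iii)} of Theorem~\ref{thm:main}.
\end{theorem}

\begin{figure}
\begin{tikzpicture}[scale=1.4]
\fill[red!35] (1,0)--(2,1)--(1,0.5)--cycle;
\fill[red!35] (2,1)--(4.2,3.2)--(4.2,2.1)--cycle;
\draw[->,thick] (0.6,0)--(4.6,0) node[below]{$p$};
\draw[->,thick] (0.6,0)--(0.6,3.3) node[left]{$q$};
\draw[very thick,red!70!black] (1,0)--(4.2,3.2) node[right,black]{\scriptsize $q=p-1$};
\draw[dashed] (1,0.5)--(4.2,2.1) node[right]{\scriptsize $q=\frac p2$};
\draw[thick,blue] (1,1)--(4.2,1) node[right,black]{\scriptsize $q=1$};
\draw[densely dotted] (1,0)--(1,3.2);
\draw (1,0.04)--(1,-0.04) node[below]{$1$};
\draw (2,0.04)--(2,-0.04) node[below]{$2$};
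\draw (0.64,1)--(0.56,1) node[left]{$1$};
\filldraw[fill=white] (2,1) circle (0.04);
\end{tikzpicture}
\caption{Theorem~\ref{thm:main} gives discontinuous solutions in the red wedges. On the blue line, bounded solutions are H\"older continuous.}\label{fig}
\end{figure}

Let us place these results in the literature. Much of the regularity theory for doubly nonlinear systems concerns the higher integrability of the gradient. It goes back to Giaquinta and Struwe \cite{GS} for $p=2$, $q=1$, to Kinnunen and Lewis \cite{KL} for $p$-Laplace type systems, and to Gianazza and Schwarzacher \cite{GiSch} for the porous medium equation. B\"ogelein, Duzaar, Kinnunen and Scheven \cite{BDKS} treated Trudinger's system, see also \cite{SS} for non-negative solutions. The cases $q<1$ and $q>1$ are due to B\"ogelein, Duzaar and Scheven \cite{BDS} and to Moring, Sch\"atzler and Scheven \cite{MSS}, and subcritical exponents were considered by Li \cite{Li}. Under restrictions that couple $n$, $p$ and $q$, these papers give $|Du|\in L^{p(1+\eps)}_{\loc}$ for a small $\eps>0$. They allow general vector fields of $p$-growth. In such generality continuity fails even for linear systems, by the examples of Star\'a and John \cite{SJ} and of Mooney \cite{Mooney}. Those examples rely on coefficients that couple the components, and they leave open what happens for the model system.

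For the model system with $q=1$, DiBenedetto and Friedman \cite{DF} proved that even the gradient is H\"older continuous; see \cite[Chapters VIII and IX]{DiB} for bounded solutions and all $p>1$. Liao \cite{Liao} obtained H\"older continuity for the related porous medium type system $\partial_tu=\Div(m|u|^{m-1}Du)$. To our knowledge, it has not been decided for any pair $p\ne2$, $q\neq1$ in the range \eqref{eq:range} whether bounded vector-valued solutions to \eqref{eq:system} are continuous in all dimensions.

The scalar case is well understood. H\"older continuity of bounded signed solutions, with measurable coefficients and in every dimension, was proved by B\"ogelein, Duzaar and Liao \cite{BDL} for $q=p-1$. It was extended in \cite{BDLS} to $p>2$, $q<p-1$ and in \cite{LS} to $p<2$, $q>p-1$. These results cover all of \eqref{eq:range}. Non-negative solutions to Trudinger's equation even have a H\"older continuous gradient \cite{BDGLS}. The work closest to ours is that of Cassanello, Henriques, Kurki Sch\"atzler and Liao \cite{CHKL}. They determine the range of H\"older continuity for scalar equations with measurable coefficients, and they construct self-similar discontinuous solutions outside of it, on two curves of exponents also for the model equation. Their examples require $(p-2)(q+1-p)>0$ and $p<n$. In the settings of Theorems~\ref{thm:main} and~\ref{thm:plane}, on the other hand, all bounded scalar solutions are H\"older continuous (for $q>p-1$ in the plane see \cite{Skrypnik}).

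Theorem~\ref{thm:main} thus shows that the results of \cite{BDL,BDLS,LS,BDGLS} do not extend to systems, and that the result of \cite{DF} does not extend to Trudinger's system. It also rules out a full Calder\'on--Zygmund theory. If the term $\Div(|F|^{p-2}F)$ is added to \eqref{eq:system} as in \cite{BDKS,BDS,MSS}, then the implication $|F|\in L^s_{\loc}\Rightarrow|Du|\in L^s_{\loc}$ fails for $s\ge n+p$, already for $F=0$. We do not determine the smallest possible $n_o$, and the dimensions produced by our proof are beyond those admitted in \cite{BDKS,BDS,MSS}. We also do not know whether the bound $\frac p2$ in \eqref{eq:range} is optimal.

We now describe the proof. We look for a solution of the form
\begin{equation}\label{eq:ansatz}
u(x,t)=U\bigg(\frac{x}{(-pt)^{1/p}}\bigg),\qquad
U(y)=R\,\Big(\cos\phi,\ \sin\phi\ \Phi\big(\tfrac{y}{|y|}\big)\Big),
\end{equation}
where $R$ and $\phi$ depend only on $|y|$, and $\Phi$ is a map between spheres whose components are spherical harmonics. Backward self-similar solutions are a standard source of parabolic counterexamples, see \cite{SJ,PS,Mooney,CHKL}. The equivariant form of $U$ and the use of a shooting argument are borrowed from the harmonic map heat flow \cite{Fan,Gastel}. Here, however, the target is flat and the system has no lower order term, so the singularity needs another cause. It comes from the derivative of $u\mapsto|u|^{q-1}u$, which has the eigenvalue $q|u|^{q-1}$ in the radial direction and the eigenvalue $|u|^{q-1}$ in the tangential directions.

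In Section~\ref{sec:ode} we reduce the problem to an autonomous system of four ordinary differential equations. The angle $\phi$ moves like a pendulum with rest position $\frac\pi2$. Its friction changes sign when a certain quantity $\sigma$, the ratio of the self-similar drift to the diffusion, passes through $1$. For the modulus $R$ the corresponding threshold is $\sigma=\frac1q$. We use the gap between the two thresholds to let $\phi$ swing up to $\pi$ while $R$ stays bounded. Section~\ref{sec:apriori} contains the estimates that keep $R$ under control when $n$ is large. The central difficulty is to exclude solutions that drift slowly towards the second threshold, and this is done in Section~\ref{sec:equator}. It is the place where the bound $\frac p2$ is essential. The shooting argument and the proof of Theorem~\ref{thm:main} follow in Section~\ref{sec:proof}. Theorem~\ref{thm:plane} is proved in Section~\ref{sec:plane} by a direct construction.

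\section{Preliminaries}\label{sec:prelim}

We write $B_\rho\subset\R^n$ for the ball of radius $\rho$ about the origin, and $\bm u^q:=|u|^{q-1}u$. Let $\mathsf A$ be a bounded, measurable and uniformly positive definite field of symmetric matrices on $\R^n$. For $t<0$ we put
\begin{equation}\label{eq:self-similar}
y=(-pt)^{-1/p}x,\qquad u(x,t)=U(y),\qquad A(x,t)=\mathsf A(y).
\end{equation}
Then $u$ solves \eqref{eq:system-A} for $t<0$ if
\begin{equation}\label{eq:profile}
\Div\big(|DU|^{p-2}DU\,\mathsf A\big)=(y\cdot\nabla)\,\bm U^q\quad\text{in }\R^n.
\end{equation}

\begin{definition}\label{def:profile}
A \emph{profile} is a non-constant Lipschitz map $U\colon\R^n\to\R^N$ that solves \eqref{eq:profile} in the sense of distributions, satisfies
\[
C^{-1}\le|U(y)|\le C\quad\text{and}\quad|DU(y)|\le\frac{C}{1+|y|}
\]
for some $C\geq1$, and for which $U(r\,\cdot)$ converges uniformly on $S^{n-1}$ to a smooth map $U_\infty$ as $r\to\infty$.
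\end{definition}

To continue the solution beyond $t=0$, we use the following consequence of the existence theory of Alt and Luckhaus.

\begin{lemma}\label{lem:existence}
Let $p>2$, and suppose that $q+1\le p$ or $p>n$. Let $u_o\in L^\infty(B_1,\R^N)$ be Lipschitz continuous in $B_1\setminus B_{1/2}$. Then \eqref{eq:system} has a bounded weak solution $v\in C([0,1];L^{q+1}(B_1,\R^N))\cap L^p(0,1;W^{1,p}(B_1,\R^N))$ with $v(0)=u_o$.
\end{lemma}

\begin{proof}
Let $V=W_0^{1,p}(B_1,\R^N)$, which embeds into $L^{q+1}$. Let $g=\zeta u_o$, where the smooth function $0\le\zeta\le1$ vanishes on $B_{1/2}$ and equals $1$ near $\partial B_1$. By \cite[Theorem~1.7]{AL} there is $v\in g+L^p(0,1;V)$ such that $w:=\bm v^q$ lies in $W^{1,p'}(0,1;V^*)$ and satisfies $\partial_tw=\Div(|Dv|^{p-2}Dv)$ and $w(0)=\bm u_o^q$.

We use the chain rule \cite[Lemma~4.1]{Colli}. It states that if $J$ is proper, convex and lower semicontinuous on $V^*$, and if $\xi\in L^p(0,1;V)$ satisfies $\xi(t)\in\partial J(w(t))$ for a.e.\ $t$, then $J\circ w$ is absolutely continuous with derivative $\langle\partial_tw,\xi\rangle$. With $M=\|u_o\|_{L^\infty}$, consider
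\[
J_1(w)=\int_{B_1}\int_0^{|w|}\big(s^{1/q}-M\big)_+\dd s\dd x,\qquad
J_2(w)=\int_{B_1}\tfrac{q}{q+1}|w|^{\frac{q+1}q}-w\cdot g\dd x,
\]
both extended by $+\infty$ outside of $L^{(q+1)/q}$. Subgradients at $w(t)$ are given by $\xi_1=(|v|-M)_+\frac{v}{|v|}$ and $\xi_2=v-g$. Since $Dv\cdot D\xi_1\ge0$ and $J_1(w(0))=0$, we obtain $|v|\le M$. Hence $w$ is weakly continuous in $L^{(q+1)/q}$. Its norm is continuous because $J_2\circ w$ is. By uniform convexity $w$ is strongly continuous, and therefore $v\in C([0,1];L^{q+1})$.
\end{proof}

\begin{lemma}\label{lem:profile-solution}
Let $U$ be a profile. Suppose that $U_\infty$ is constant or that the exponents are as in Lemma~\ref{lem:existence}. Then the map $u$ in \eqref{eq:self-similar} extends to a bounded weak solution to \eqref{eq:system-A} in $B_1\times(-1,1)$, where $A:=\mathrm{Id}$ for $t\ge0$. It has properties \textup{(ii)} and \textup{(iii)} of Theorem~\ref{thm:main}.
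\end{lemma}

\begin{proof}
The image of $Q_\rho^-$ under $u$ is $U(\R^n)$ for every $\rho$, which gives (ii). For $t<0$ we have $|Du|\le C(|x|+|t|^{1/p})^{-1}$, and this function belongs to $L^s(Q_1^-)$ for $s<n+p$. On the other hand,
\[
\int_{B_\rho}|Du(x,t)|^{n+p}\dd x=\frac1{p|t|}\int_{\{|y|<\rho(p|t|)^{-1/p}\}}|DU|^{n+p}\dd y
\]
is not integrable near $t=0$. This proves (iii).

As $t\uparrow0$, the maps $u(\cdot,t)$ converge boundedly and a.e.\ to $u_o(x)=U_\infty(x/|x|)$. For $t\ge0$ we let $u=u_o$ if $U_\infty$ is constant, and otherwise we use Lemma~\ref{lem:existence}. The resulting map belongs to $C((-1,1);L^{q+1}(B_1,\R^N))$ and has gradient in $L^p$. The boundary terms at $t=0$ in the weak formulations for $t<0$ and $t>0$ cancel, so $u$ is a weak solution in $B_1\times(-1,1)$.
\end{proof}

It remains to construct profiles. Until the end of Section~\ref{sec:proof} we assume \eqref{eq:range} and $\mathsf A=\mathrm{Id}$. Condition \eqref{eq:range} says that $p\neq2$ and
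\[
\vartheta:=\frac{q+1-p}{2-p}\in\big[0,\tfrac12\big).
\]
We will use the identities
\begin{equation}\label{eq:theta}
1-q=(1-\vartheta)(2-p),\qquad q-\vartheta=(1-\vartheta)(p-1).
\end{equation}
Let $k$ be the least integer larger than $\frac{p(q-1)}{2q-p}=\frac{p(1-\vartheta)}{1-2\vartheta}$. Then $k\ge2$ and
\begin{equation}\label{eq:gamma}
\gamma:=\frac14\Big(1-\frac pk-\frac{\vartheta}{1-\vartheta}\Big)\in\big(0,\tfrac14\big).
\end{equation}
For $n\ge k$ we set
\begin{equation}\label{eq:parameters}
\lambda:=k(k+n-2),\qquad \delta:=\frac{\sqrt\lambda}{n|2-p|},\qquad d:=\frac{pn}{\lambda}\in\Big[\frac p{2k},\frac pk\Big].
\end{equation}
Note that $\lambda\ge2n$, and that $\delta\to0$ as $n\to\infty$.

Let $\Phi\colon S^{n-1}\to\R^{N-1}$ be a map whose components are a common multiple of an $L^2$-orthonormal basis of the spherical harmonics of degree $k$. The function $|\Phi|$ is rotation invariant, so we can arrange that $|\Phi|=1$. From $\Delta_{S^{n-1}}|\Phi|^2=0$ we then get
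\begin{equation}\label{eq:eigenmap}
|\Phi|=1,\qquad-\Delta_{S^{n-1}}\Phi=\lambda\Phi,\qquad|\nabla_{S^{n-1}}\Phi|^2=\lambda .
\end{equation}

The letter $c$ and the symbol $O(\cdot)$ refer to constants that depend only on $p$ and $q$. Constants denoted by $C$ may depend on everything except the independent variables. We use a number $\eta\in(0,1)$ that is small in terms of $p$ and $q$. After that, $\delta$ is taken small in terms of $p$, $q$ and $\eta$, and this determines $n_o$. Only finitely many smallness conditions occur, and we impose them without further mention. Finally, $K:=\frac{2p}{p-1}$.

\section{Reduction to ordinary differential equations}\label{sec:ode}

Our phase space is
\[
\mathcal D:=\big\{(\ell,\phi,X,Y)\in\R^4:(X,Y,\sin\phi)\ne(0,0,0)\big\}.
\]
On $\mathcal D$ we define $P>0$ by
\begin{equation}\label{eq:P}
P^{2-2p}(X^2+Y^2)+P^{-2}\sin^2\phi=e^{-2\ell}.
\end{equation}
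The left-hand side decreases from $\infty$ to $0$ with negative derivative in $P$, so $P$ is a well-defined smooth function. We further set
\[
\sigma:=P^{2-p},\quad Z:=\sigma X,\quad W:=\sigma Y,\quad E:=\sqrt{Z^2+W^2+\sin^2\phi},\quad S:=\frac{\sigma-1}{(2-p)\delta}.
\]
Then \eqref{eq:P} reads $P=e^\ell E$. With a prime denoting the derivative with respect to a variable $\tau$, we consider the smooth autonomous system
\begin{equation}\label{eq:ode}
\left\{
\begin{aligned}
\ell'&=d\delta+\vartheta Z,\\
\phi'&=W,\\
X'&=\Big(qS-\frac{1-\vartheta}{\delta}-qZ\Big)X+\sigma^{-1}\big(W^2+\sin^2\phi\big),\\
Y'&=\big(S-(q+1)Z\big)Y+\sigma^{-1}\sin\phi\cos\phi .
\end{aligned}
\right.
\end{equation}

\begin{lemma}\label{lem:reduction}
Consider a solution to \eqref{eq:ode} on an open interval containing $0$. Let $\iota=\sign(2-p)$ and
\[
R=\exp\int_0^\tau Z\dd s,\qquad r=r_o\,e^{\iota\tau/\sqrt\lambda},\qquad\text{where }\ r_o^p=n\lambda^{\frac{p-2}2}e^{(2-p)\ell(0)}.
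\]
Regard $R$ and $\phi$ as functions of $r=|y|$. Then the map $U$ in \eqref{eq:ansatz} is a classical solution to \eqref{eq:profile} in the annulus on which it is defined, and
\begin{equation}\label{eq:DU}
|DU|=\sqrt\lambda\,\frac{RE}{r}.
\end{equation}
\end{lemma}

\begin{proof}
We have $r\partial_r=\iota\sqrt\lambda\,\partial_\tau$. The complex function $v=Re^{i\phi}$ satisfies $v'=(Z+iW)v$. By \eqref{eq:eigenmap}, $|DU|^2=|\partial_rv|^2+\lambda r^{-2}(\operatorname{Im}v)^2$, which is \eqref{eq:DU}. Moreover,
\[
e^{(2-p)\ell}=\tfrac1n\lambda^{\frac{2-p}2}r^pR^{q+1-p},
\]
because both sides agree at $\tau=0$ and have the same logarithmic derivative. Hence the radial function $a:=|DU|^{p-2}$ satisfies $n\sigma a=r^2R^{q-1}$, and
\[
r^{n-2}av'=\tfrac1nr^nR^qe^{i\phi}(X+iY).
\]
By \eqref{eq:eigenmap}, the system \eqref{eq:profile} is equivalent to
\[
(r^{n-2}av')'-i\,r^{n-2}a\operatorname{Im}v=\frac{\iota}{\sqrt\lambda}\,r^n\big(R^qe^{i\phi}\big)'.
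\]
We divide by $\frac1nr^nR^qe^{i\phi}$ and write $\kappa=\iota n/\sqrt\lambda=\frac1{(2-p)\delta}$. The equation becomes
\begin{equation}\label{eq:complex}
(X+iY)'+(\kappa+qZ+iW)(X+iY)-i\sigma^{-1}e^{-i\phi}\sin\phi=\kappa(qZ+iW).
\end{equation}
We have $WX=ZY$, $\kappa(\sigma-1)=S$ and, by \eqref{eq:theta}, $\kappa(q\sigma-1)=qS-\frac{1-\vartheta}\delta$. Thus the real and imaginary parts of \eqref{eq:complex} are the last two equations in \eqref{eq:ode}.
\end{proof}

Increasing $\tau$ means moving outwards if $p<2$ and inwards if $p>2$. This convention allows us to treat both cases at once.

We record some facts about \eqref{eq:ode}. The sets $\{\phi=\frac\pi2,Y=0\}$ and $\{\phi=\pi,Y=0\}$ in $\mathcal D$ are invariant. The function $S$ increases with $P$, and
\begin{equation}\label{eq:S}
\sigma=1+O(|\log P|),\qquad S=\big(1+O(|\log P|)\big)\frac{\log P}{\delta}\qquad\text{if }|\log P|\le1.
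\end{equation}
For $0<\phi<\pi$ we define
\[
H:=\ell+\log\sin\phi,\qquad\Theta:=\ell+\tfrac12\log\big(Y^2+\sin^2\phi\big),
\]
and we use the second formula also for other $\phi$ if $Y\neq0$. Then $H\le\min\{\ell,\Theta,\log P\}$, and \eqref{eq:P} implies
\begin{equation}\label{eq:P-Theta}
\min\{P,P^{p-1}\}\le e^\ell\sqrt{X^2+Y^2+\sin^2\phi}\le\max\{P,P^{p-1}\}.
\end{equation}
The square of the middle term equals $e^{2\Theta}+e^{2\ell}X^2$. Finally, the rescaled fluxes
\[
\widehat X:=e^{(2-p)\ell}X=E^{p-2}Z,\qquad\widehat Y:=e^{(2-p)\ell}Y=E^{p-2}W
\]
are bounded in modulus by $E^{p-1}$ and satisfy
\begin{equation}\label{eq:hat}
\begin{aligned}
\widehat X'&=\Big(qS-\frac{1-\vartheta}\delta+(2-p)d\delta-(p-1)Z\Big)\widehat X+E^{p-2}\big(W^2+\sin^2\phi\big),\\
\widehat Y'&=\big(S+(2-p)d\delta-pZ\big)\widehat Y+E^{p-2}\sin\phi\cos\phi .
\end{aligned}
\end{equation}

\section{A priori estimates}\label{sec:apriori}

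Fix $j\in\N$. For $\phi_o\in(0,\frac\pi2)$ we solve \eqref{eq:ode} with
\begin{equation}\label{eq:initial}
\ell(0)=-j-\log\sin\phi_o,\qquad\phi(0)=\phi_o,\qquad X(0)=Y(0)=0.
\end{equation}
At $\tau=0$ we have $H=\Theta=\log P=-j$ and $Y'>0$. Hence the solution immediately enters the region
\[
\mathcal G:=\big\{0<\phi<\pi,\ Y>0,\ \Theta<\eta\big\}.
\]
Let $(0,\tau_+)$ be the largest interval on which it exists and stays in $\mathcal G$. We call its restriction to $[0,\tau_+)$ an \emph{orbit}. Along an orbit, $\phi$ is increasing.

\begin{definition}
An orbit is \emph{trapped} if $\tau_+\in(0,\infty]$ is the endpoint of the maximal interval of existence in $\mathcal D$. An orbit that is not trapped \emph{turns} if $Y(\tau_+)=0$, and it \emph{escapes} if $Y(\tau_+)>0$.
\end{definition}

We are looking for a trapped orbit. None of the constants and smallness conditions below depends on $j$ or $\phi_o$.

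\begin{lemma}\label{lem:apriori}
Along every orbit we have $X\ge0$ and $\ell'\ge d\delta$, and the following statements hold.
\begin{enumerate}[\upshape(i)]
\item If $H\le-\eta$ on $[0,\tau]$, then $\phi<\frac\pi2$ and $Z+W\le\frac{c\delta}\eta\sin\phi$ at time $\tau$.
\item At all times,
\[
\log P\le K\eta,\qquad\log E\le(K+1)\eta,\qquad e^\ell X\le\frac{(1+c\eta)\delta}{1-\vartheta}.
\]
\item Whenever $H\ge-\eta$, we have $|\log P|\le K\eta$, $Z\le3\delta$ and $\ell'\le(1-3\gamma)\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The last term in the equation for $X$ is positive. This gives $X\ge0$, and hence $\ell'\geq d\delta$.

(i): The two inequalities
\begin{equation}\label{eq:bootstrap}
E<e^{\eta/2}\sin\phi,\qquad\widehat Y<\cos\phi
\end{equation}
hold at time $0$. Suppose that they hold on $[0,\tau_1)$ for some $\tau_1\in(0,\tau]$. On $[0,\tau_1]$ we then have $\phi\le\frac\pi2$, so $\sin\phi$ is increasing. Moreover $\log P\le H+\frac\eta2\le-\frac\eta2$, and therefore $S\le-\frac{\eta}{4\delta}$. Thus the coefficients of $\widehat X$ and $\widehat Y$ in \eqref{eq:hat} are at most $-\frac\eta{8\delta}$, and the remaining terms are at most $2\sin^{p-1}\phi$. Integration gives
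\[
\widehat X,\ \widehat Y\le\frac{16\delta}{\eta}\sin^{p-1}\phi\quad\text{on }[0,\tau_1].
\]
Since $\sin\phi\le E\le2\sin\phi$, it follows that $Z+W\le\frac{c\delta}\eta\sin\phi$. In particular, the first inequality in \eqref{eq:bootstrap} still holds at $\tau_1$.

If the second one failed at $\tau_1$, then $0<\widehat Y=\cos\phi\le16\delta/\eta$ and $\frac12\le E\le2$ at that time. By \eqref{eq:hat} we would get
\[
\big(\widehat Y-\cos\phi\big)'\le\Big(-\frac\eta{8\delta}+E^{p-2}+E^{2-p}\Big)\widehat Y<0
\]
at $\tau_1$, which is impossible. Hence \eqref{eq:bootstrap} holds on $[0,\tau]$, and (i) follows.

(ii): Consider the largest initial interval on which $e^\ell X<\eta$. There $e^{2\Theta}+e^{2\ell}X^2\le e^{4\eta}$, so \eqref{eq:P-Theta} gives $\log P\le K\eta$, and consequently $S\le c\eta/\delta$. If $\ell\ge-\eta$, then $\log E=\log P-\ell\le(K+1)\eta$. If $\ell<-\eta$, then $H<-\eta$ at all earlier times, and the bound for $E$ follows from \eqref{eq:bootstrap}. Using $q>\vartheta$ and $e^\ell E^2/\sigma=EP^{p-1}$, we obtain
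\[
(e^\ell X)'\le\Big(qS-\frac{1-\vartheta}\delta+d\delta\Big)e^\ell X+EP^{p-1}
\le-\frac{1-\vartheta-c\eta}{\delta}\,e^\ell X+1+c\eta .
\]
This yields the asserted bound for $e^\ell X$. That bound is less than $\frac\eta2$, so the initial interval is all of $[0,\tau_+)$.

(iii): Here $\log P\ge-\eta$ and $\ell\ge-\eta$. By (ii) and \eqref{eq:S} we get $Z=\sigma X\le\frac{(1+c\eta)\delta}{1-\vartheta}\le3\delta$. From \eqref{eq:gamma} and $d\le\frac pk$ we conclude that $\ell'\le(1-4\gamma+c\eta)\delta\le(1-3\gamma)\delta$.
\end{proof}

Next we give criteria for the three types of orbits.

\begin{lemma}\label{lem:types}
The following holds for every orbit.
\begin{enumerate}[\upshape(i)]
\item If $\liminf_{\tau\uparrow\tau_+}(Y^2+\sin^2\phi)>0$, then the orbit is not trapped.
\item If the orbit turns, then $\frac\pi2<\phi(\tau_+)<\pi$.
\item If $\ell\ge20\delta$ and $Y+2\cos\phi\ge0$ at some time $\tau_o\in[0,\tau_+)$, then $Y+2\cos\phi\ge0$ on $[\tau_o,\tau_+)$ and the orbit escapes.
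\end{enumerate}
\end{lemma}

\begin{proof}
(i): Since $\Theta<\eta$, the function $\ell$ is bounded, and so $\tau_+<\infty$. Moreover, $e^\ell X$ and $e^\ell Y$ are bounded. Hence the orbit stays in a compact subset of $\mathcal D$ and can be continued.

(ii): As long as $\phi\le\frac\pi2$ we have $Y'\ge(S-(q+1)Z)Y$, so $Y$ cannot return to zero. The case $\phi(\tau_+)=\pi$ is excluded by the invariance of $\{\phi=\pi,Y=0\}$ and uniqueness.

(iii): Consider a time in $[\tau_o,\tau_+)$ at which $Y+2\cos\phi=0$. It is not the initial time, so $Y>0$. We have $Y^2+\sin^2\phi\ge1$ and hence $\Theta\ge\ell>0$. By \eqref{eq:P-Theta} and Lemma~\ref{lem:apriori}\,(ii) we get $0<\log P\le K\eta$. Thus $\sigma=1+O(\eta)$ and $Z\le3\delta$. It follows that $W\ge|\cos\phi|$, so that $E\ge1$, $\log P\ge\ell\ge20\delta$ and $S\ge19$. Therefore
\[
(Y+2\cos\phi)'\ge\Big(19-3(q+1)\delta-\frac1{2\sigma}-2\sigma\Big)Y>0 .
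\]
This shows that the inequality $Y+2\cos\phi\ge0$ persists. It implies $Y^2+\sin^2\phi\ge\sin^2\phi_o$, so the orbit is not trapped by (i). It does not turn by (ii).
\end{proof}

\section{Passage through the equator}\label{sec:equator}

Near the equator $\phi=\frac\pi2$, the friction in the equation for $Y$ changes sign at about $\ell=0$. We first show that an orbit which is almost at rest at that moment must turn. The proof uses the bound $\ell'\le(1-3\gamma)\delta$, and thus the assumption $\vartheta<\frac12$.

\begin{lemma}\label{lem:layer}
There are constants $\mu>0$ and $T\geq1$, depending only on $p$ and $q$, with the following property. If an orbit satisfies
\[
0\le\ell\le80\delta\quad\text{and}\quad Y^2+\cos^2\phi\le\mu\delta
\]
at some time $\tau_o\in[0,\tau_+)$, then it turns, and $\ell(\tau_+)\le(80+T)\delta$.
\end{lemma}

\begin{proof}
Let $T=\frac{160k}p+\frac1\gamma$ and $J=[\tau_o-T,\tau_o+T]\cap[0,\tau_+)$. We abbreviate
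\[
G:=Y^2+\cos^2\phi,\qquad s:=\ell/\delta .
\]
A number $\eps=\eps(p,q)\in(0,1)$ will be fixed below, and we assume that $\mu<\eps$ and $\delta\le\eps$.

Let $J_o$ be the connected component of $\{\tau\in J:G<\eps\delta,\ |\ell|<\frac\eta2\}$ that contains $\tau_o$. On $J_o$ we have $H\ge-\eta$. Lemma~\ref{lem:apriori} gives $\sigma\le2$, $Z\le3\delta$ and
\begin{equation}\label{eq:s}
\frac p{2k}\le s'\le1-3\gamma,\qquad|s|\le80+T .
\end{equation}
Furthermore $E^2=1+O(\eps\delta)$, so that $\log P=\delta s+O(\eps\delta)$. By \eqref{eq:S},
\begin{equation}\label{eq:layer-coefficients}
\sigma=1+O(\eps),\qquad\sin\phi=1+O(\eps),\qquad S-(q+1)Z=s+O(\eps)\qquad\text{on }J_o .
\end{equation}
The equations for $\phi$ and $Y$ now give $|G'|\le cG$, and hence $G\le e^{cT}\mu\delta$ on $J_o$. We choose $\mu=\frac12e^{-cT}\eps$. Then $G\le\frac12\eps\delta$ and $|\ell|\le\frac\eta4$ on $J_o$, which implies $J_o=J$. Since $H(0)\le-1$, we have $0\notin J$, that is, $\tau_o>T$. By \eqref{eq:s} there is $\tau_*\le\tau_o$ with $s(\tau_*)=0$ and $\tau_*-\frac1\gamma\in J$.

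On $J$ we have $Y>0$, and the function $m:=-\cos\phi/Y$ satisfies
\[
m'=\sigma\sin\phi-\big(S-(q+1)Z\big)m+\frac{\sin\phi}{\sigma}\,m^2=1-sm+m^2+O(\eps)(1+m^2).
\]
For $Q:=s-m$ we deduce from \eqref{eq:s} that
\[
Q'\le-3\gamma+sQ-Q^2+c\eps(1+Q^2)\le sQ-2\gamma(1+Q^2),
\]
where we have fixed $\eps$ such that $c\eps\le\gamma$. In particular, $Q'<0$ at every zero of $Q$, and $(\arctan Q)'\le-2\gamma$ wherever $sQ\le0$.

If $Q(\tau_*)\ge0$, then $Q\ge0\geq s$ on $[\tau_*-\frac1\gamma,\tau_*]$. On this interval $\arctan Q$ would decrease by at least $2$ while staying in $[0,\frac\pi2)$, which is impossible. Hence $Q(\tau_*)<0$, and $Q<0\le s$ on $J\cap[\tau_*,\infty)$. For the same reason this interval has length less than $\frac1\gamma$. Therefore $\tau_+<\tau_o+T$ and $[\tau_o,\tau_+)\subset J$. On $J$ we have $\sin\phi\ge\frac12$ and $\Theta\le\frac\eta2$. By Lemma~\ref{lem:types}\,(i) the orbit is not trapped, and it can leave $\mathcal G$ only through $Y=0$. The bound for $\ell(\tau_+)$ follows from \eqref{eq:s}.
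\end{proof}

The next lemma is the key to the shooting argument. Since $\Theta=H$ when $Y=0$, it shows that no orbit comes close to the edge $\{Y=0,\ \Theta=\eta,\ \phi>\frac\pi2\}$ of $\mathcal G$, where turning and escaping could not be told apart.

\begin{lemma}\label{lem:no-slow-exit}
Along every orbit, $H\le\frac\eta2$ whenever $Y+2\cos\phi<0$.
\end{lemma}

\begin{proof}
Suppose that $Y+2\cos\phi<0$ and $H>\frac\eta2$ at a time $\tau_2<\tau_+$. Let $\tau_1$ be the last time before $\tau_2$ at which $H=20\delta$. On $[\tau_1,\tau_2]$ we have $\ell\ge H\ge20\delta$. By Lemma~\ref{lem:apriori}\,(iii) and Lemma~\ref{lem:types}\,(iii),
\begin{equation}\label{eq:band}
0<\log P\le K\eta,\qquad Z\le3\delta,\qquad0<\ell'\le\delta,\qquad0<Y<-2\cos\phi
\end{equation}
on this interval. In particular $\phi>\frac\pi2$, so $H'\le\delta$ and $\tau_2-\tau_1>1$. We introduce the positive functions
\[
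w:=-\frac{Y}{\sin\phi\cos\phi},\qquad L:=\min\{\ell,K\eta\},\qquad V:=\frac{\cot^2\phi}{L}.
\]
Note that $L\ge20\delta$, and that $L$ is Lipschitz continuous with $0\le L'\le\delta$.

\emph{Step 1: A lower bound for the angular velocity.} We claim that
\begin{equation}\label{eq:w}
w\ge\frac{3\delta}{4L}\quad\text{on }[\tau_1,\tau_2-1].
\end{equation}
From \eqref{eq:ode} we compute
\[
w'=\big(S-(q+1)Z\big)w-\sigma^{-1}+\sigma w^2\cos2\phi\le Sw-\sigma^{-1}+\sigma w^2 .
\]
Suppose that $w(\tau_3)<b:=\frac{3\delta}{4L(\tau_3)}$ for some $\tau_3\in[\tau_1,\tau_2-1]$, and note that $b\le\frac3{80}$. At any time in $[\tau_3,\tau_3+1]$ at which $w\le b$, we have $W\le|\cos\phi|$ and hence $E^2\le1+9\delta^2$. By \eqref{eq:band} this gives
\[
\log P\le\min\{\ell(\tau_3)+2\delta,K\eta\}\le L(\tau_3)+2\delta\le\tfrac{11}{10}L(\tau_3).
\]
Using \eqref{eq:S}, we find that at such a time
\[
w'\le\tfrac{33}{40}-1+\big(\tfrac3{80}\big)^2+c\eta\le-\tfrac18 .
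\]
Thus $w$ stays below $b$ and reaches zero before time $\tau_3+1$. This contradicts $Y>0$ and proves \eqref{eq:w}.

\emph{Step 2: Differential inequalities for $V$ and $H$.} By \eqref{eq:w} we have $\sigma w\ge\frac{7\delta}{10L}$ on $[\tau_1,\tau_2-1]$. On this interval, therefore,
\begin{equation}\label{eq:V}
(\log V)'=2\sigma w-\frac{L'}L\ge\frac25\,\frac{L'}{L}\geq0\quad\text{a.e.}
\end{equation}
Since $\cos^2\phi=\frac{VL}{1+VL}$ and $L\le K\eta$, we also have
\begin{equation}\label{eq:H}
H'=\ell'-\sigma w\cos^2\phi\le\delta\Big(1-\frac7{10}\,\frac{V}{1+K\eta V}\Big)<0\qquad\text{whenever }V\ge\tfrac32 .
\end{equation}

\emph{Step 3: Conclusion.} We show that $V\ge\frac32$ at every time in $[\tau_1,\tau_2-1]$ at which $H\ge\frac\eta8$. If $\ell(\tau_1)\ge80\delta$, then at time $\tau_1$
\[
\cot^2\phi=e^{2(\ell-H)}-1\ge2(\ell-20\delta)\ge\tfrac32\ell\ge\tfrac32L,
\]
and the assertion follows from \eqref{eq:V}. Now let $\ell(\tau_1)<80\delta$. Since $\ell(\tau_2)>\frac\eta2>(80+T)\delta$, Lemma~\ref{lem:layer} and \eqref{eq:band} give
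\[
\mu\delta<Y^2+\cos^2\phi\le5\cos^2\phi\quad\text{at time }\tau_1 .
\]
Hence $V(\tau_1)\ge\frac\mu{400}$. If $H\ge\frac\eta8$, then $L\ge\frac\eta8$, and integration of \eqref{eq:V} yields
\[
V\ge\frac{\mu}{400}\Big(\frac{\eta}{640\,\delta}\Big)^{2/5}\ge\frac32
\]
for small $\delta$. This proves the assertion in both cases. By \eqref{eq:H}, the function $H$ cannot rise above $\frac\eta8$ on $[\tau_1,\tau_2-1]$. Consequently $H(\tau_2)\le\frac\eta8+\delta<\frac\eta2$, a contradiction.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}. We first find a trapped orbit for each $j$ and then let $j\to\infty$.

\subsection{Shooting argument}

\begin{lemma}\label{lem:shooting}
For every $j\in\N$ there is $\phi_o\in(0,\frac\pi2)$ whose orbit is trapped.
\end{lemma}

\begin{proof}
Let $\mathcal T$ and $\mathcal E$ be the sets of those $\phi_o$ whose orbit turns and escapes, respectively. They are disjoint. Since $(0,\frac\pi2)$ is connected, it suffices to show that both are open and non-empty. When we use continuous dependence on $\phi_o$, the condition $Y>0$ is stable also for small $\tau>0$, because $Y'(0)>0$.

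\emph{The set $\mathcal T$ is open.} Let the orbit turn. By Lemma~\ref{lem:types}\,(ii) we have $\frac\pi2<\phi(\tau_+)<\pi$, and so $Y'(\tau_+)<0$. Lemma~\ref{lem:no-slow-exit}, applied shortly before $\tau_+$, gives $\Theta(\tau_+)=H(\tau_+)\le\frac\eta2$. The solution thus crosses $\{Y=0\}$ transversally, while $\phi<\pi$ and $\Theta<\eta$ hold on $[0,\tau_+]$. The same is true for nearby initial values.

\emph{The set $\mathcal E$ is open.} Let the orbit escape. It suffices to show that $\phi>\pi$ or $\Theta>\eta$ immediately after $\tau_+$, since nearby solutions then also leave $\mathcal G$ while $Y>0$. If $\phi(\tau_+)=\pi$, this follows from $\phi'=\sigma Y>0$. Otherwise $\Theta(\tau_+)=\eta$. At time $\tau_+$ we then have $\frac\eta p\le\log P\le K\eta$, by \eqref{eq:P-Theta} and Lemma~\ref{lem:apriori}\,(ii). Hence $S\ge\frac{\eta}{2p\delta}$, $\sigma=1+O(\eta)$ and $Z\le E\le2$. Moreover,
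\[
Y\ge-\sqrt\eta\,\sin\phi\cos\phi .
\]
Indeed, this is clear if $Y+2\cos\phi\ge0$. In the opposite case Lemma~\ref{lem:no-slow-exit} gives $H\le\frac\eta2$, so that $Y^2=(e^{2(\Theta-H)}-1)\sin^2\phi\ge\eta\sin^2\phi$. We conclude that at time $\tau_+$
\begin{align*}
\Theta'&=\ell'+\frac{(S-(q+1)Z)Y^2+(\sigma+\sigma^{-1})Y\sin\phi\cos\phi}{Y^2+\sin^2\phi}\\
&\ge\frac{Y^2}{Y^2+\sin^2\phi}\Big(\frac\eta{2p\delta}-2(q+1)-\frac3{\sqrt\eta}\Big)>0 .
\end{align*}

\emph{The set $\mathcal E$ is non-empty.} For small $\phi_o$ we have $\ell(0)\ge20\delta$, and Lemma~\ref{lem:types}\,(iii) applies with $\tau_o=0$.

\emph{The set $\mathcal T$ is non-empty.} Suppose that no orbit turns. Consider the solution with initial values \eqref{eq:initial} for $\phi_o=\frac\pi2$. It satisfies $\phi\equiv\frac\pi2$, $Y\equiv0$, $\Theta=\ell$ and $\ell(0)=-j$. Let $[0,b]$ be an interval on which it exists and $\ell\le\frac\eta2$. For $\phi_o$ close to $\frac\pi2$, the corresponding solutions satisfy $\phi<\pi$ and $\Theta<\eta$ on $[0,b]$. As they do not turn, we have $b<\tau_+$ for them. Hence the inequality $\ell'\ge d\delta$ and the bounds for $X$ from Lemma~\ref{lem:apriori} carry over to the solution with $\phi_o=\frac\pi2$. This solution therefore exists until $\ell=\frac\eta2$. Orbits with $\phi_o$ close enough to $\frac\pi2$ then pass through $\ell=0$ with $Y^2+\cos^2\phi\le\mu\delta$. They turn by Lemma~\ref{lem:layer}, a contradiction.
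\end{proof}

\subsection{Passage to the limit}

\begin{lemma}\label{lem:limit}
There is a solution to \eqref{eq:ode} on an interval $(-\infty,\bar\tau)$, with $0<\bar\tau\le\infty$, such that $\phi(0)=\frac\pi2$ and
\begin{equation}\label{eq:limit-bounds}
0\le\phi\le\pi,\qquad X,Y\ge0,\qquad E\le2,\qquad P\le2 .
\end{equation}
It has the following further properties.
\begin{enumerate}[\upshape(i)]
\item We have $E\le Ce^{-d\delta\tau}$ for $\tau\ge0$. Moreover, $E\to0$ and $\phi\to\pi$ as $\tau\uparrow\bar\tau$.
\item If $p<2$, then $E\le Ce^{3\tau/(2\sqrt\lambda)}$ for $\tau\le0$.
\item The function $Z$ is integrable on $(-\infty,\bar\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $j$ take a trapped orbit. By Lemma~\ref{lem:types}\,(i) it reaches $\phi=\frac\pi2$ at some time $\tau_j$. Since $H$ is increasing on $[0,\tau_j]$, Lemma~\ref{lem:apriori}\,(i) gives $\ell(\tau_j)=H(\tau_j)>-\eta$. Lemma~\ref{lem:types}\,(iii) gives $\ell(\tau_j)<20\delta$. As $e^\ell X$ and $e^\ell Y$ are bounded, the points reached at time $\tau_j$ lie in a fixed compact subset of $\mathcal D$. A subsequence converges. We consider the maximal solution that passes through the limit point at $\tau=0$, and denote its interval of existence by $(\underline\tau,\bar\tau)$.

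Translate the $j$-th solution by $\tau_j$. On each compact subinterval of $(\underline\tau,\bar\tau)$, the translated solutions exist for large $j$ and converge uniformly to this maximal solution. In particular, $P$ is bounded away from zero there. Since $P=e^{-j}$ at the starting time $-\tau_j$, that time lies to the left of the subinterval for large $j$. The orbits are trapped, so they lie in $\mathcal G$ on the whole subinterval. Lemma~\ref{lem:apriori} now gives \eqref{eq:limit-bounds}, and also
\begin{equation}\label{eq:slow}
Z+W\le\frac{c\delta}{\eta}\sin\phi\qquad\text{whenever }\tau<0\text{ and }e^\ell\sin\phi<e^{-\eta}.
\end{equation}

On bounded intervals, $\ell$ is bounded because $0\le Z\le2$, and then $X$ and $Y$ are bounded because $\widehat X,\widehat Y\le E^{p-1}$. At a finite endpoint of $(\underline\tau,\bar\tau)$ we must therefore have $(X,Y,\sin\phi)\to0$, and hence $E\to0$ by \eqref{eq:P-Theta}. If $\underline\tau$ were finite, then \eqref{eq:slow} and Gronwall's lemma would give $\phi=0$ and $X=Y=0$ near $\underline\tau$. This is impossible in $\mathcal D$. Thus $\underline\tau=-\infty$.

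(i): The estimate follows from $E=Pe^{-\ell}$ and $\ell'\ge d\delta$. Consequently $E\to0$, whether $\bar\tau$ is finite or not. Since $\phi$ is non-decreasing and $\sin\phi\le E$, we get $\phi\to\pi$. In particular, the solution does not lie in the invariant set $\{\phi=\frac\pi2,Y=0\}$. So $Y(0)>0$, and $\phi<\frac\pi2$ for $\tau<0$.

(ii): We have $\ell\le\ell(0)+d\delta\tau$ for $\tau\le0$. Hence \eqref{eq:slow} holds on some interval $(-\infty,\tau_o]$ with $\tau_o<0$, and it implies $\phi>0$ there. For $p<2$ we have $S\ge-\kappa$ with $\kappa=\frac1{(2-p)\delta}=n/\sqrt\lambda$. By \eqref{eq:hat},
\[
\widehat Y'\ge-(\kappa+1)\widehat Y+E^{p-2}\sin\phi\cos\phi\quad\text{on }(-\infty,\tau_o].
\]
Fix $\tau\le\tau_o$. On $[\tau-1,\tau]$ we have $\cos\phi\ge\cos\phi(\tau)$. By \eqref{eq:slow}, both $E$ and $\sin\phi$ agree on this interval with $\sin\phi(\tau)$ up to a factor $1+O(\delta/\eta)$. Integrating over it, we find that at time $\tau$
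\[
W\ge\Big(1-\frac{c\delta}\eta\Big)\frac{1-e^{-\kappa-1}}{\kappa+1}\sin\phi\cos\phi\ge\frac3{4\kappa}\sin\phi\cos\phi\ge\frac{3}{2\sqrt\lambda}\sin\phi\cos\phi .
\]
In the last step we used $\lambda\ge2n$. Thus $(\log\tan\phi)'\ge\frac3{2\sqrt\lambda}$ on $(-\infty,\tau_o]$. Together with $E\le2\sin\phi$, this proves (ii).

(iii): By (i) and (ii), only the case $p>2$, $\tau\to-\infty$ remains. Here $\sigma=(e^\ell E)^{2-p}\ge C^{-1}e^{-a\tau}$ with $a=(p-2)d\delta$. For very negative $\tau$, equation \eqref{eq:hat} therefore gives
\[
\widehat X'\le-\frac{q\sigma-1}{(p-2)\delta}\widehat X+2^p\le-\sigma\widehat X+2^p .
\]
We integrate over $[\tau-1,\tau]$ and use $\widehat X\le2^{p-1}$ to obtain $\widehat X(\tau)\le Ce^{a\tau}$. Since $Z^{p-1}\le E^{p-2}Z=\widehat X$, the claim follows.
\end{proof}

\subsection{Final argument}

We apply Lemma~\ref{lem:reduction} to the solution from Lemma~\ref{lem:limit}. The functions $R$ and $\phi$ are monotone. By Lemma~\ref{lem:limit}\,(iii), $R$ lies between two positive constants. If $\bar\tau<\infty$, we extend $R$ and $\phi$ to $\tau\ge\bar\tau$ by their limits. Since $\phi\to\pi$, the map $U$ is constant in the corresponding region. Since $E\to0$, it is of class $C^1$ across the boundary sphere, by \eqref{eq:DU}. In this way $U$ is defined and of class $C^1$ on $\R^n\setminus\{0\}$, and $|DU|\le C/|y|$.

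Next we consider $r=|y|\to0$. For $p<2$ this corresponds to $\tau\to-\infty$, and Lemma~\ref{lem:limit}\,(ii) gives $E\le Cr^{3/2}$. For $p>2$ it corresponds to $\tau\to\infty$, and Lemma~\ref{lem:limit}\,(i) gives $E\le Cr^{p/(p-2)}$, because $d\delta\sqrt\lambda=\frac p{p-2}$. In both cases $DU(y)\to0$ as $y\to0$. Hence $U\in C^1(\R^n,\R^N)$.

The flux $|DU|^{p-2}DU$ is continuous, and \eqref{eq:profile} holds classically away from the origin and at most one sphere. Therefore it holds in $\R^n$ in the sense of distributions. As $r\to\infty$, both $R$ and $\phi$ converge, so $U(r\,\cdot)$ converges uniformly to a smooth map $U_\infty$. Finally, $U$ is not constant, because $U=(0,\Phi)$ on the sphere of radius $r_o$. Thus $U$ is a profile.

If $p<2$, then $\phi\to\pi$ as $r\to\infty$, so $U_\infty$ is constant. If $p>2$, then $q+1\le p$. In both cases Lemma~\ref{lem:profile-solution} provides a bounded weak solution to \eqref{eq:system} with properties (ii) and (iii). Property (i) holds because $U$ is of class $C^1$ and $|U|=R$ is bounded away from zero. This completes the proof of Theorem~\ref{thm:main}.\qed

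\section{Measurable coefficients in the plane}\label{sec:plane}

We now prove Theorem~\ref{thm:plane}, so $n=2$, $p>2$ and $q>1$. As in \cite{Mooney,CHKL}, we first construct the map and then read off the coefficients. We use \eqref{eq:ansatz} with $\Phi(e)=e$ for $e\in S^1$, and
\[
\mathsf A(y)=\alpha\big[e\otimes e+\Lambda\,(\mathrm{Id}-e\otimes e)\big],\qquad e=\frac y{|y|},
\]
where $\alpha$ and $\Lambda$ are positive functions of $r=|y|$. In this section we let $\tau=\log r$ and
\begin{equation}\label{eq:plane-sigma}
\sigma=\frac{r^2R^{q-1}}{\alpha|DU|^{p-2}},\qquad R'=\sigma XR,\qquad\phi'=\sigma Y .
\end{equation}
With $v=Re^{i\phi}$ and $a=\alpha|DU|^{p-2}$, the system \eqref{eq:profile} reads
\[
(av')'-i\Lambda a\operatorname{Im}v=r^2\big(R^qe^{i\phi}\big)',\qquad\text{where }\ av'=r^2R^qe^{i\phi}(X+iY).
\]
As in the proof of Lemma~\ref{lem:reduction}, this is equivalent to
\begin{equation}\label{eq:plane-XY}
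\begin{aligned}
X'&=\big(q\sigma(1-X)-2\big)X+\sigma Y^2+\Lambda\sigma^{-1}\sin^2\phi,\\
Y'&=\big(\sigma(1-(q+1)X)-2\big)Y+\Lambda\sigma^{-1}\sin\phi\cos\phi .
\end{aligned}
\end{equation}

\subsection{Choice of the coefficients}
Given positive functions $f$ and $h$ of $\tau$, we set
\[
Y=h\sin\phi,\qquad\sigma=\frac{f}{1-(q+1)X},\qquad\nu=\sigma h,\qquad B=\frac{h'}h+2-f,
\]
and
\[
\Lambda=\nu\Big(\nu+\frac B{\cos\phi}\Big),
\]
where $B/\cos\phi$ is read as zero if $B=0$. Then the second equation in \eqref{eq:plane-XY} holds identically, and what remains is
\begin{equation}\label{eq:plane-ode}
\phi'=\nu\sin\phi,\qquad X'=\Gamma X+\Sigma,
\end{equation}
with $\Gamma:=q\sigma(1-X)-2$ and $\Sigma:=h\big(2\nu+\frac B{\cos\phi}\big)\sin^2\phi$.

Let $b=\frac p{p-2}$. Since $q>1$, we can fix $f_o$ with $\max\{2,\frac{2+b}q\}<f_o<2+b$. For a small $\eps>0$ and $0<T_1<T_2$, we define $f$ and $h$ by the following table.
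\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
&\tau\le-T_2&-T_2<\tau\le-T_1&-T_1<\tau\le0&\tau>0\\\hline
h&b/f_o&\eps e^{-\eps(\tau+T_1)}&\eps&\eps e^{-2p\tau}\\
f&f_o&2-\eps&2&2e^{p\tau}\\
B&2-f_o&0&0&2-2p-f
\end{array}
\]
The difference $T_2-T_1$ is chosen so that $h$ is continuous. We take $T_1$ so large that $\tan\frac{3\pi}8\,e^{-\eps T_1}\le\tan\frac\eps2$.

By the choice of $f_o$ and since $q>1$, there are $\chi,c_o>0$, depending only on $p$ and $q$, such that for $\eps\le\chi$ and $-\chi\le X\le0$ we have
\begin{equation}\label{eq:plane-1}
\tfrac12f\le\sigma\le f,\qquad\Gamma\ge c_of,
\end{equation}
and in addition
\begin{equation}\label{eq:plane-2}
\Gamma-\nu\ge c_o,\qquad\nu+\frac B{\cos\phi}\ge c_o\qquad\text{if }\tau\le-T_2\text{ and }0<\phi\le\chi .
\end{equation}

\subsection{Construction of the profile}
We solve \eqref{eq:plane-ode} backwards from $\tau=j\in\N$, with $\phi(j)=\frac{3\pi}4$ and $X(j)=0$. The following estimates hold as long as $-\chi\le X\le0$.

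For $\tau>0$ we have $\nu\le2\eps e^{-p\tau}$, and hence $\frac{2\pi}3\le\phi\le\frac{3\pi}4$ if $\eps$ is small. Thus $f\le B/\cos\phi\le cf$ and $0<\Sigma\le chf$. The function $\xi=-X/h$ vanishes at $\tau=j$ and satisfies $\xi'\ge(c_o\xi-c)f$. It follows that
\begin{equation}\label{eq:plane-outer}
0\le-X\le ch\qquad\text{for }\tau\ge0 .
\end{equation}
For $-T_1<\tau\le0$ we have $\eps\le\nu\le2\eps$. Since $(\log\tan\frac\phi2)'=\nu$, we get $\phi\le\eps$ for $\tau\le-T_1$. Together with \eqref{eq:plane-2}, this shows that $0<\Sigma\le c\eps^2$ for all $\tau\le0$. By \eqref{eq:plane-1} we obtain $0\le-X\le c\eps$ there as well.

We fix $\eps$ with $c\eps<\chi$. Then the solution exists on $(-\infty,j]$ and satisfies these estimates throughout. By the Arzel\`a--Ascoli theorem, a subsequence converges as $j\to\infty$ to a locally Lipschitz solution to \eqref{eq:plane-ode} on $\R$ with the same bounds.

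For $\tau\le-T_2$, the function $\xi=-X/\sin\phi$ satisfies $\xi'\ge c_o\xi-c$ by \eqref{eq:plane-2}. Hence it is bounded, that is, $|X|\le C\sin\phi$. Consequently $|\nu-b|\le C\sin\phi$. As $\nu\ge\frac b2$, the function $\sin\phi$ is integrable near $-\infty$, and so $\tan\frac\phi2$ is comparable to $e^{b\tau}$. From this and \eqref{eq:plane-outer} we see that $\sigma X$ is integrable on $\R$ and that $|\sigma X|\le C\sin\phi$. We define $R=\exp\int_0^\tau\sigma X\dd s$. Writing $\simeq$ for two-sided bounds with constants independent of $r$, we have
\[
R\simeq1,\qquad r|DU|=R\sqrt{\sigma^2X^2+(\nu^2+1)\sin^2\phi}\simeq\min\{1,r^b\},\qquad\sigma\simeq\max\{1,r^p\}.
\]
Now we define $\alpha$ by \eqref{eq:plane-sigma}. Since $b(p-2)=p$, we obtain
\[
\alpha\simeq\frac{r^p}{\max\{1,r^p\}\min\{1,r^p\}}=1 .
\]
We also have $\Lambda\simeq1$. For $\tau>0$ this follows from $\nu\simeq e^{-p\tau}$ and $B/\cos\phi\simeq e^{p\tau}$. For $-T_2<\tau\le0$ it follows from $\Lambda=\nu^2$, and for $\tau\le-T_2$ from \eqref{eq:plane-2}. Thus $\mathsf A$ is bounded and uniformly positive definite.

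The functions $R,\phi,X,Y$ are locally Lipschitz continuous and solve \eqref{eq:plane-XY} almost everywhere. Hence $U$ solves \eqref{eq:profile} weakly in $\R^2\setminus\{0\}$. Since $b>1$, the gradient of $U$ is bounded, so the equation extends across the origin. Moreover, $U$ is not constant, and $R$ and $\phi$ converge as $r\to\infty$. Therefore $U$ is a profile. Because $p>n$, Lemma~\ref{lem:profile-solution} applies and completes the proof of Theorem~\ref{thm:plane}.\qed

\begin{thebibliography}{99}

\bibitem{AL}
H.~W.~Alt and S.~Luckhaus.
Quasilinear elliptic-parabolic differential equations.
\emph{Math.~Z.} 183(3), 311--341 (1983).

\bibitem{BDGLS}
V.~B\"ogelein, F.~Duzaar, U.~Gianazza, N.~Liao and C.~Scheven.
Lipschitz bounds and gradient continuity for the Trudinger equation.
\emph{Preprint}, arXiv:2611.19266.

\bibitem{BDKS}
V.~B\"ogelein, F.~Duzaar, J.~Kinnunen and C.~Scheven.
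Higher integrability for doubly nonlinear parabolic systems.
\emph{J.~Math.~Pures Appl.} 143, 31--72 (2020).

\bibitem{BDL}
V.~B\"ogelein, F.~Duzaar and N.~Liao.
On the H\"older regularity of signed solutions to a doubly nonlinear equation.
\emph{J.~Funct.~Anal.} 281(9), 109173 (2021).

\bibitem{BDLS}
V.~B\"ogelein, F.~Duzaar, N.~Liao and L.~Sch\"atzler.
On the H\"older regularity of signed solutions to a doubly nonlinear equation. Part II.
\emph{Rev.~Mat.~Iberoam.} 39(3), 1005--1037 (2023).

\bibitem{BDS}
V.~B\"ogelein, F.~Duzaar and C.~Scheven.
Higher integrability for doubly nonlinear parabolic systems.
\emph{Partial Differ.~Equ.~Appl.} 3, 74 (2022).

\bibitem{CHKL}
F.~M.~Cassanello, E.~Henriques, L.~Kurki Sch\"atzler and N.~Liao.
Critical regularity for doubly nonlinear equations.
\emph{Preprint}, arXiv:2612.12355.

\bibitem{Colli}
P.~Colli.
On some doubly nonlinear evolution equations in Banach spaces.
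\emph{Japan J.~Indust.~Appl.~Math.} 9, 181--203 (1992).

\bibitem{DiB}
E.~DiBenedetto.
\emph{Degenerate parabolic equations}.
Universitext, Springer, New York (1993).

\bibitem{DF}
E.~DiBenedetto and A.~Friedman.
H\"older estimates for nonlinear degenerate parabolic systems.
\emph{J.~Reine Angew.~Math.} 357, 1--22 (1985).

\bibitem{Fan}
H.~Fan.
Existence of the self-similar solutions in the heat flow of harmonic maps.
\emph{Sci.~China Ser.~A} 42, 113--132 (1999).

\bibitem{Gastel}
A.~Gastel.
Singularities of first kind in the harmonic map and Yang--Mills heat flows.
\emph{Math.~Z.} 242, 47--62 (2002).

\bibitem{GiSch}
U.~Gianazza and S.~Schwarzacher.
Self-improving property of degenerate parabolic equations of porous medium-type.
\emph{Amer.~J.~Math.} 141(2), 399--446 (2019).

\bibitem{GS}
M.~Giaquinta and M.~Struwe.
On the partial regularity of weak solutions of nonlinear parabolic systems.
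\emph{Math.~Z.} 179(4), 437--451 (1982).

\bibitem{KL}
J.~Kinnunen and J.~L.~Lewis.
Higher integrability for parabolic systems of $p$-Laplacian type.
\emph{Duke Math.~J.} 102(2), 253--271 (2000).

\bibitem{Li}
Q.~Li.
On the local boundedness and higher integrability for the subcritical doubly nonlinear parabolic systems.
\emph{Preprint}, arXiv:2608.19909.

\bibitem{Liao}
N.~Liao.
H\"older regularity for porous medium systems.
\emph{Calc.~Var.~Partial Differential Equations} 60, 156 (2021).

\bibitem{LS}
N.~Liao and L.~Sch\"atzler.
On the H\"older regularity of signed solutions to a doubly nonlinear equation. Part III.
\emph{Int.~Math.~Res.~Not.} 2022(3), 2376--2400 (2022).

\bibitem{Mooney}
C.~Mooney.
Finite time blowup for parabolic systems in two dimensions.
\emph{Arch.~Ration.~Mech.~Anal.} 223, 1039--1055 (2017).

\bibitem{MSS}
K.~Moring, L.~Sch\"atzler and C.~Scheven.
Higher integrability for singular doubly nonlinear systems.
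arXiv:2312.04220.

\bibitem{PS}
P.~Plech\'a\v{c} and V.~\v{S}ver\'ak.
Singular and regular solutions of a nonlinear parabolic system.
\emph{Nonlinearity} 16, 2083--2097 (2003).

\bibitem{SS}
O.~Saari and S.~Schwarzacher.
A reverse H\"older inequality for the gradient of solutions to Trudinger's equation.
\emph{NoDEA Nonlinear Differential Equations Appl.} 29, 24 (2022).

\bibitem{Skrypnik}
I.~I.~Skrypnik.
On the H\"older continuity of signed solutions to doubly nonlinear parabolic equations in the mixed degenerate/singular cases.
\emph{Preprint}, arXiv:2602.14800.

\bibitem{SJ}
J.~Star\'a and O.~John.
Some (new) counterexamples of parabolic systems.
\emph{Comment.~Math.~Univ.~Carolin.} 36, 503--510 (1995).

\end{thebibliography}

\end{document}
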